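\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\GL{{\rm GL}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{Subspace codes from free lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification:} Primary 51E20; Secondary 05B25, 94B65}}

\begin{abstract}
We give a short proof, for every prime power $q$, of the bound
$\cA_q(9,4;3)\ge q^{12}+2q^8+2q^7+q^6+q^5+q^4+1$ of Cossidente, Marino and Pavese.
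Earlier proofs depend on the structure of a particular code in $\PG(5,q)$. Here only its size is used, since the additional codewords come from the lines that it leaves uncovered. A separate construction gives $\cA_q(9,4;3)\ge q^{12}+q^9-q^7+q^4+1$.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $V=\GF(q)^n$. The {\em subspace distance} between two subspaces $U,U'$ of $V$ is $\dim(U+U')-\dim(U\cap U')$. Codes for this metric were introduced in \cite{KK} to correct errors in random network coding. One writes $\cA_q(n,d;k)$ for the largest number of $k$--dimensional subspaces of $V$ at mutual distance at least $d$. In particular $\cA_q(n,4;3)$ is the largest size of a set of planes of $\PG(n-1,q)$ no two of which share a line. We call such a set a {\em plane code}.

Lifting a maximum rank distance (MRD) code gives $\cA_q(9,4;3)\ge q^{12}$, see \cite{SKK}. The {\em linkage} construction \cite{GT,ST} turns a plane code of size $M$ in $\PG(5,q)$ into one of size $q^6M+1$ in $\PG(8,q)$, and by \cite{HKK,CP} one can take $M=q^6+2q^2+2q+1$. Cossidente, Marino and Pavese \cite[Theorem 3.13]{CMP} gained $q^5+q^4$ planes over linkage, so that
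\begin{equation}\label{main}
\cA_q(9,4;3)\ge q^{12}+2q^8+2q^7+q^6+q^5+q^4+1 .
\end{equation}
Their method was shortened and strengthened by Kurz \cite{K}, and generalized in \cite{CKMP}.

The purpose of this note is to prove \eqref{main} more simply. Section \ref{prel} recalls the two known ingredients of the linkage code, with proofs. Section \ref{proof} contains the new argument. We keep the whole linkage code and add planes lying over the lines of $\PG(5,q)$ which the short code does not cover. Averaging shows that there are enough of them, whatever the short code looks like. Section \ref{sub} is independent of the others. It gives a larger code when $q\ge4$, and so a second proof of \eqref{main} for those $q$.

Subspaces of a projective space are identified with the underlying vector spaces, and ``dimension'' always means vector dimension.

\section{Preliminaries}\label{prel}

The {\em graph} of a linear map $f:X\to Y$ is the subspace $\{x+f(x): x\in X\}$ of $X\oplus Y$. It is disjoint from $Y$, and the graphs of $f$ and $g$ meet in dimension $\dim\ker(f-g)$. A square matrix $A$ is {\em alternating} if the quadratic form $x^TAx$ is zero. We use the following form of the $3\times3$ MRD code of Delsarte and Gabidulin \cite{D,G}.

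\begin{lemma}\label{mrd}
There is a $6$--dimensional space $\cG$ of $3\times 3$ matrices over $\GF(q)$ such that
\begin{itemize}
\item[1)] every non--zero member of $\cG$ has rank at least $2$;
\item[2)] $\cG$ contains the $q^3$ alternating matrices, and for no other $A\in\cG$ does $x^TAx$ vanish on a line of $\PG(2,q)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h$ be a column whose entries are a basis of $\GF(q^3)$ over $\GF(q)$, and let $\cG$ be the kernel of the surjection $A\mapsto h^TAh\in\GF(q^3)$. It has dimension $6$ and contains the alternating matrices. If $A$ has rank one, or if $x^TAx$ is non--zero and vanishes on a line, then $x^TAx$ is a product of two non--zero linear forms over $\GF(q)$. Neither factor vanishes at $h$, so $A\notin\cG$.
\end{proof}

The next result is due to Honold, Kiermaier and Kurz \cite{HKK} and to Cossidente and Pavese \cite{CP}. Only its statement is needed later. For completeness we give a proof, which is their construction written in matrices. Recall that the planes on the {\em Klein quadric} $\cK: x^Ty=0$, where $(x,y)\in\GF(q)^3\oplus\GF(q)^3$, fall into two families of size $q^3+q^2+q+1$, and that distinct planes of one family meet in exactly one point \cite[Chapter 15]{H}.

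\begin{prop}\label{six}
$\PG(5,q)$ contains a plane code of size $q^6+2q^2+2q+1$.
\end{prop}
\begin{proof}
Let $\pi$ be the plane $x=0$ of $\cK$. Take
\begin{itemize}
\item[(a)] the $q^6-q^3$ graphs $y=Ax$, with $A\in\cG$ not alternating;
\item[(b)] the $q^3+q^2+q$ planes of $\cK$ in the family of $\pi$, other than $\pi$;
\item[(c)] the $q^2+q+1$ planes $x=(u^Ty)u$, where $u$ runs over representatives of the points of $\PG(2,q)$.
\end{itemize}
Two planes of type (a) share no line by Lemma \ref{mrd}, and two of type (b) meet in a point. Two of type (c), given by $u$ and $v$, meet in the point $x=0$, $u^Ty=v^Ty=0$.

A plane of type (a) contains no line of $\cK$, so it shares no line with one of type (b). On a plane of type (c) we have $x^Ty=(u^Ty)^2$, so this plane meets $\cK$ precisely in a line $\ell$ of $\pi$. All its lines meet $\ell$, hence none lies in a plane of type (a). Its only line on $\cK$ is $\ell$, which lies in no plane of type (b).
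\end{proof}

\section{On plane codes in $\PG(8,q)$}\label{proof}

We first enlarge the linkage code of an arbitrary plane code of $\PG(5,q)$, and then count the planes that have been added.

\subsection{The construction}

Write $\GF(q)^9=\Gamma\oplus\gamma$, with $\Gamma=\GF(q)^6$ and $\gamma=\GF(q)^3$. Let $\cH$ be the $12$--dimensional space of maps
$$
\gamma\to\Gamma,\qquad x\mapsto (Ax,Bx),\qquad A,B\in\cG .
$$
By Lemma \ref{mrd}, its non--zero members have rank at least $2$. Let $\cC$ be a plane code in $\Gamma$, and call a line of $\Gamma$ {\em free} if it lies in no plane of $\cC$.

\begin{cons}\label{con}
Choose a basis of each $\alpha\in\cC$. Let $\cD_1$ consist of the $q^6|\cC|$ graphs of the maps $\alpha\to\gamma$, $\alpha\in\cC$, whose matrix is in $\cG$. Let $\cD_2$ consist of the graphs of the maps in $\cH$ whose image is zero or a free line.
\end{cons}

\begin{lemma}\label{code}
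$\cD_1\cup\cD_2$ is a plane code of size $q^6|\cC|+|\cD_2|$.
\end{lemma}
\begin{proof}
Distinct planes of $\cD_2$ share no line, since they are graphs of maps whose difference has rank at least $2$. Suppose that $\sigma\in\cD_1$, a graph over $\alpha$, shares a line with $\sigma'\in\cD_1\cup\cD_2$. The projection $p$ from $\gamma$ onto $\Gamma$ is injective on $\sigma$, so $p(\sigma')$ contains a line of $\alpha$. But $p(\sigma')$ is zero, a free line or a member of $\cC$. Hence $p(\sigma')=\alpha$. Thus $\sigma'\notin\cD_2$, both planes are graphs over $\alpha$, and $\sigma=\sigma'$ by Lemma \ref{mrd}.
\end{proof}

The subcode $\cD_1\cup\{\gamma\}$ is the linkage code of \cite{GT,ST}. Adding graphs of singular maps in the opposite direction is a known device, see \cite{CP2,CHWX}. In \cite{CHWX} the two families are kept apart by a bound on the rank, which for our parameters leaves only the zero map. Requiring the image to be free is what allows rank two.

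\subsection{The lower bound on $\cA_q(9,4;3)$}

The proofs in \cite{CMP,K} replace the $q^6$ planes of $\cD_1$ over $\alpha$ by a larger code, suitably placed with respect to $\gamma$, for $q^3-1$ pairwise disjoint planes $\alpha\in\cC$. In \cite{CMP} these disjoint planes are found through a study of bundles of conics, reguli and symplectic polarities. A shorter way, due to Honold and recorded in \cite{K}, reads them off the description of the code of \cite{HKK} by linearized polynomials. We need neither the disjoint planes nor the replacement codes. Instead we move $\cC$ at random, as in the classical Bassalygo--Elias argument.

Put $D=q^6+q^4+q^3+q^2+1$. The number of lines of $\Gamma$ is
$$
(q^4+q^2+1)(q^4+q^3+q^2+q+1)=(q^2+q+1)D .
$$
The code $\cC$ covers $(q^2+q+1)|\cC|$ of them, so the proportion of free lines is $\varepsilon=1-|\cC|/D$.

\begin{lemma}\label{avg}
After replacing $\cC$ by its image under a suitable element of $\GL(6,q)$, we have
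$$
|\cD_2|\ge 1+\varepsilon\,(q^2+q+1)(q^6-1).
$$
\end{lemma}
\begin{proof}
The maps of $\cH$ vanishing on a given point of $\gamma$ form a subspace of dimension at least $12-6=6$, and the non--zero ones have exactly that point as kernel. So at least $(q^2+q+1)(q^6-1)$ maps of $\cH$ have a line as image. Choose $g\in\GL(6,q)$ uniformly at random. As $\GL(6,q)$ is transitive on lines, each of these images is free for $g(\cC)$ with probability $\varepsilon$. Counting also the zero map, the expected size of $\cD_2$ is at least the stated number.
\end{proof}

\begin{theorem}\label{thm}
For every prime power $q$,
$$
\cA_q(9,4;3)\ge q^{12}+2q^8+2q^7+q^6+q^5+q^4+1 .
$$
\end{theorem}
\begin{proof}
By Proposition \ref{six} we may take $|\cC|=q^6+2q^2+2q+1$, so that $|\cD_1|=q^{12}+2q^8+2q^7+q^6$. We have
$$
D-|\cC|=q^4+q(q-2)(q+1)\ge q^4 \qquad\mbox{and}\qquad D\le 2(q^6-1).
$$
Hence Lemma \ref{avg} gives $|\cD_2|-1\ge \frac12q^4(q^2+q+1)>q^5+q^4$, and Lemma \ref{code} completes the proof.
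\end{proof}

\begin{remark}
In \cite[Corollary 4]{K} the gain over linkage is $2(q^2+q)(q^3-1)$. The gain given by Lemma \ref{avg} is of order $q^6$, and it is larger for all $q\ge3$. For $q=3$ the two numbers are $624$ and $1040$, and for $q\ge4$ we have $\frac12q^4(q^2+q+1)>2q^5+2q^4$. For $q=2$ both constructions are smaller than the code of size $5986$ found by computer in \cite{BOW}.
\end{remark}

\section{A plane code from $\PG(2,q^3)$}\label{sub}

In this section we give a construction which avoids Proposition \ref{six} altogether. It combines field reduction with Gabidulin's polynomials \cite{G}.

Let $F=\GF(q^3)$, with norm $N$ and trace $\Tr$ over $\GF(q)$. A non--zero polynomial $at+bt^q$ has at most $q$ roots in $F$. The same holds for $at+bt^{q^2}$, as one sees by taking $q$--th powers. We refer to this as the {\em root bound}.

Regard $F^3$, with coordinates $(x,y,z)$, as the vector space of $\PG(8,q)$. Its $F$--subspaces of dimension one and two over $F$ will be called {\em $F$--points} and {\em $F$--lines}; there are $q^6+q^3+1$ of each. For $c\in\GF(q)^*$, say that an $F$--line has {\em class} $c$ if it has an equation $z=kx+my$ with $N(m)=c$, and fix one such $F$--line of the form $\Lambda_c: z=m_cy$. In every $F$--line $\Lambda$ other than these $q-1$ choose an $F$--basis $v,w$, subject to $Fw=\Lambda\cap\Lambda_c$ if $\Lambda$ has class $c$. Let $R$ be a set of representatives of $F^*/\GF(q)^*$.

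\begin{cons}\label{con2}
Take the following planes, where $a\in F$ and $b\in F^*$:
\begin{itemize}
\item[(a)] the $F$--points;
\item[(b)] for each $\Lambda$ as above, the planes $\{tv+(at+bt^q)w: t\in F\}$;
\item[(c)] for each $c\in\GF(q)^*$ and $u\in R$, the planes with equations
$$
y=ax+b(ux)^q,\qquad z=m_c\big(y-b\,\Tr(ux)\big).
$$
\end{itemize}
\end{cons}

\begin{theorem}\label{big}
Construction \ref{con2} gives a plane code of size $q^{12}+q^9-q^7+q^4+1$.
\end{theorem}
\begin{proof}
The $F$--points are pairwise disjoint. Those meeting $\Lambda$ are $Fw$ and the sets obtained by putting $b=0$ in (b). The planes of type (b) belonging to $\Lambda$ are disjoint from $Fw$. By the root bound, they share no line with each other or with an $F$--point. Since two $F$--lines meet in an $F$--point, the planes of types (a) and (b) form a plane code.

On expanding the trace, a plane of type (c) takes the form
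$$
y=ax+\beta x^q,\qquad z=m_c(a-bu)x-\delta x^{q^2},
$$
where $\beta=bu^q$ and $\delta=m_cbu^{q^2}$. The ratio $\delta/\beta=m_cu^{q^2-q}$ has norm $c$, so it determines $c$ and then $u$. Thus different parameters give different pairs of polynomials, and by the root bound the corresponding planes share no line.

Let $\ell$ be a line of such a plane; it is cut out by $\Tr(sx)=0$ for some $s\in F^*$. Since $\beta\ne0$, the root bound shows that $y/x$ is not constant on $\ell$. So $\ell$ lies in no $F$--point, and it lies in a unique $F$--line $\Lambda$. On $\ell$ we have
$$
x^{q^2}=-s^{1-q^2}x-s^{q-q^2}x^q,\qquad x^q=(y-ax)/\beta .
$$
Hence $\Lambda$ has an equation $z=kx+my$ with $m=s^{q-q^2}\delta/\beta$, and its class is $c$. If $\Lambda=\Lambda_c$, no plane of type (b) belongs to $\Lambda$. Otherwise, $\ell$ has a point with $\Tr(ux)=0$. This point lies in $\Lambda\cap\Lambda_c=Fw$, which the planes of type (b) belonging to $\Lambda$ avoid. In both cases $\ell$ lies in no plane of type (b).

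The number of planes is
$$
(q^6+q^3+1)+\big(q^6+q^3+1-(q-1)\big)(q^6-q^3)+(q^3-1)(q^6-q^3),
$$
which equals $q^{12}+q^9-q^7+q^4+1$.
\end{proof}

\begin{remark}
For $q\ge4$ we have $q^9-q^7=(q-1)(q^8+q^7)\ge3q^8+3q^7$. So in this range Theorem \ref{big} improves on \eqref{main} and on the bound of \cite{K}, which is the best one for general $q$ that we know of in the literature. For $q=2,3$ it is weaker than Theorem \ref{thm}.
\end{remark}

\end{document}
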